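\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\title{Bergman-Einstein metrics on proper images of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\begin{abstract}
We prove Yau's conjecture on Bergman-Einstein metrics for all proper holomorphic images of a bounded symmetric domain $D$. The Bergman metric of such an image is K\"ahler-Einstein, or merely extremal, only if the image is biholomorphic to $D$. The main step is to determine all finite groups $\Gamma$ for which $D/\Gamma$ has an extremal Bergman metric.
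\end{abstract}
\maketitle

\section{Introduction}
Every bounded domain in $\C^n$ carries a K\"ahler metric built from its square integrable holomorphic functions. This metric goes back to S. Bergman \cite{Be}, and S. Kobayashi \cite{Ko} gave it a form that makes sense on complex manifolds. A bounded pseudoconvex domain also carries a complete K\"ahler-Einstein metric, by the work of Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}. Biholomorphisms preserve both metrics, and on a homogeneous domain the two agree up to scale. Yau proposed the converse:

\begin{conjecture}[\cite{Ya}]\label{conj}
A bounded pseudoconvex domain whose Bergman metric is complete and K\"ahler-Einstein is homogeneous.
\end{conjecture}

For smoothly bounded strongly pseudoconvex domains this is due to Fu-Wong \cite{FW}, Nemirovski-Shafikov \cite{NS} and Huang-Xiao \cite{HX}. Savale-Xiao \cite{SX} treated domains of finite type in $\C^2$, Hsiao-Huang-Li \cite{HHL} domains with real analytic boundary, and Yuan \cite{Yu} smooth Reinhardt domains. Mossa \cite{Mo} treated a family of Hartogs domains over homogeneous bases. Weaker curvature conditions have also been studied. Li-Liu \cite{LL} (for $n\ge3$) and Ebenfelt-Ganguly \cite{EG} showed that a Bergman metric of constant scalar curvature is Einstein as soon as the boundary has a smooth strongly pseudoconvex point. The paper \cite{EG} also considers extremal metrics, that is, metrics for which the $(1,0)$-gradient of the scalar curvature is holomorphic.

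These results draw on strongly pseudoconvex boundary points, which a domain need not have. A basic source of domains without them is the class of proper holomorphic images of bounded symmetric domains, which contains the symmetrized polydiscs and the tetrablock. We settle Conjecture \ref{conj} for this whole class, with no assumption on the boundary or on completeness:

\begin{theorem}\label{thm:1}
Let $D\subset\C^n$ be a bounded symmetric domain, and let $\Omega\subset\C^n$ be a bounded domain that admits a proper holomorphic map $D\to\Omega$. The following are equivalent:
\begin{enumerate}[(i)]
\item the Bergman metric of $\Omega$ is K\"ahler-Einstein;
\item it has constant scalar curvature;
\item it is extremal;
\item $\Omega$ is biholomorphic to $D$.
\end{enumerate}
\end{theorem}

The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are standard. We make no claim about Conjecture \ref{conj} outside this class.

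We shall see that $\Omega$ is always a quotient of $D$ by a finite group. Such quotients have been studied when $D=\mathbb{B}^n$, $n\ge2$, and the group has no fixed point on the sphere. In that setting, the Einstein condition was ruled out by Ebenfelt-Xiao-Xu \cite{EXX} for nontrivial abelian groups, by Ganguly-Sinha \cite{GS} for all nontrivial groups when $n=2$, and by Ganguly-Sahi \cite{GSa} for every $n$. The disc is an exception, since all its finite quotients are discs (see \cite{HL}). Call an automorphism of $D$ a \emph{disc rotation} if it has finite order, acts on one irreducible factor of dimension one, and is the identity on the other factors. Our second theorem says that the disc accounts for every exception.

\begin{theorem}\label{thm:2}
Let $D$ be a bounded symmetric domain and $\Gamma\subset\Aut(D)$ a finite group. The Bergman metric of $D/\Gamma$ is extremal on some nonempty open set if and only if $\Gamma$ is generated by disc rotations. In that case $D/\Gamma$ is biholomorphic to $D$.
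\end{theorem}

In particular, the Bergman metric is not extremal on the symmetrized polydisc $\Delta^n/S_n$ for $n\ge2$, on the tetrablock, or on any nontrivial finite quotient of an irreducible domain of dimension at least two. For the symmetrized bidisc, explicit curvature formulas were obtained by Cho-Yuan \cite{ChY}.

The method is that of Ganguly-Sinha \cite{GS}. One writes the Bergman kernel as a sum over $\Gamma$, restricts the curvature equation to a complex line, and finds an obstruction in a Laurent expansion of the resulting rational identity. They expand at the boundary point of the line. We expand at a non-real point where the complexified metric degenerates, so that no sum over the group has to be evaluated. The idea of using a point off the real domain also occurs in the appendix of \cite{GSa}, where a zero of the kernel is used for scalar groups acting on the ball.

Section \ref{sec:prelim} collects background material. In Section \ref{sec:line} we derive the obstruction for a cyclic group. In Section \ref{sec:red} we show that the extremal equation passes from $\Gamma$ to a cyclic subgroup. Theorem \ref{thm:2} is proved in Section \ref{sec:quot} and Theorem \ref{thm:1} in Section \ref{sec:proper}.

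\section{Preliminaries}\label{sec:prelim}
We take $D\subset V=\C^n$ in its Harish-Chandra realization. The facts on $D$ recalled here are standard; see \cite{Lo,FK}. The space $V$ has a Jordan triple product $\{x,y,z\}$, linear in $x,z$ and conjugate linear in $y$. Put
\[
L(x,y)z=\{x,y,z\},\qquad Q(x)y=\tfrac12\{x,y,x\},\qquad B(z,w)=id-L(z,w)+Q(z)Q(w).
\]
The form $\langle x,y\rangle=\tr L(x,y)$ is a Hermitian inner product. Up to a constant factor, which we ignore, the Bergman kernel of $D$ is $K(z,w)=1/\det B(z,w)$. Its logarithmic derivatives are
\begin{equation}\label{eq:der}
\begin{aligned}
\bar\partial_w\log K\,[v]&=\langle B(z,w)^{-1}(z-Q(z)w),v\rangle,\\
\partial_z\bar\partial_w\log K\,[u,v]&=\langle B(z,w)^{-1}u,v\rangle .
\end{aligned}
\end{equation}
The function $K(\cdot,w)$ is bounded on $D$, locally uniformly in $w\in D$, and $K(z,z)\to\infty$ as $z\to\partial D$.

A \emph{tripotent} is a vector $e\neq0$ with $Q(e)e=e$. The operator $L(e,e)$ is then self-adjoint, and $V$ is the sum of its eigenspaces $V_j(e)$, $j=0,1,2$, with $e\in V_2(e)$. We have
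\begin{equation}\label{eq:peirce}
B(xe,ye)=(1-x\bar y)^j\quad\text{on }V_j(e).
\end{equation}
We shall also use the following three facts.
\begin{itemize}
\item If $\langle e,e\rangle=2$, then $V=\C e\oplus V_0(e)$, and this splits a disc factor off $D$.
\item If $e'\in V_0(e)$ is a tripotent, then $e+e'$ is a tripotent and $\langle e,e'\rangle=0$.
\item Every nonzero subspace $E$ closed under the triple product contains a tripotent $e$ with $E\cap V_2(e)=\C e$.
\end{itemize}

A finite subgroup $\Gamma\subset\Aut(D)$ has a fixed point, which we move to $0$. Then $\Gamma$ consists of unitary maps preserving the triple product. Square integrable holomorphic $n$-forms on the regular part of $D/\Gamma$ correspond to $\Gamma$-invariant ones on $D$. Hence the Bergman kernel of $D/\Gamma$ pulls back to
\begin{equation}\label{eq:phi}
\phi_\Gamma(z,w)=\sum_{\gamma\in\Gamma}\det\gamma\;K(\gamma z,w),
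\end{equation}
a rational function of $(z,\bar w)$. Let $P_1,\dots,P_n$ be algebraically independent invariant polynomials with Jacobian $J$. The forms $J\,dz$ and $P_kJ\,dz$ are invariant, so the Bergman metric of $D/\Gamma$ is defined and positive wherever $J\ne0$.

Write $\partial_k=\partial/\partial z_k$ and $\bar\partial_l=\partial/\partial\bar w_l$. For a meromorphic function $\phi$ of $(z,\bar w)$, set $g_{k\bar l}=\partial_k\bar\partial_l\log\phi$ and $G=\det(g_{k\bar l})$. If $G\not\equiv0$, set
\[
S=-\sum_{k,l}g^{k\bar l}\,\partial_k\bar\partial_l\log G,\qquad X^k=\sum_l g^{k\bar l}\,\bar\partial_lS .
\]
We call $\phi$ \emph{extremal} if $G\not\equiv 0$ and
\begin{equation}\label{eq:ext}
\bar\partial_lX^k=0\qquad\text{for all }k,l.
\end{equation}
On the diagonal $w=z$, the function $S$ is the scalar curvature, and the diagonal is a set of uniqueness. So the Bergman metric of $D/\Gamma$ is extremal on an open set if and only if $\phi_\Gamma$ is extremal. In that case we call the group $\Gamma$ extremal.

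Equation \eqref{eq:ext} is tensorial in $z$ and in $w$ separately. It is therefore preserved by \emph{independent} holomorphic changes of the two variables. It is also preserved when $\phi$ is multiplied by $a(z)\overline{b(w)}$ with $a,b$ holomorphic and nonvanishing. Finally, it passes to a locally uniform limit on an open set, provided the limit has $G\not\equiv0$.

\section{The extremal equation on a line}\label{sec:line}
In this section $\Gamma$ is cyclic of order $m\ge2$. For integers $s\ge1$ and $a$, define
\[
F_{s,a}(t)=\sum_{\xi^m=1}\frac{\xi^a}{(1-\xi t)^s}.
\]

\begin{proposition}\label{prop:line}
Suppose that $\Gamma$ preserves the line $\C e$ spanned by a tripotent and acts faithfully on it. If $\Gamma$ is extremal, then $\langle e,e\rangle=2$ and $\gamma e=(\det\gamma)e$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
For $\xi^m=1$, let $\gamma_\xi\in\Gamma$ be the element with $\gamma_\xi e=\xi e$. It commutes with $L(e,e)$. We may thus take coordinates in an orthonormal basis $v_1,\dots,v_n$, with $v_1$ a positive multiple of $e$, such that
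\[
\gamma_\xi v_k=\xi^{a_k}v_k,\qquad L(e,e)v_k=j_kv_k .
\]
Put $A=\sum a_k$ and $P=\sum j_k=\langle e,e\rangle\ge2$. We must show that $P=2$ and $A\equiv1\pmod m$.

Restrict to the plane $\Pi=\{(z,w)=(xe,ye)\}$ and put $t=x\bar y$. By \eqref{eq:peirce}, $\phi_\Gamma$ equals $F(t):=F_{P,A}(t)$ on $\Pi$. At a point of $\Pi$, the vector $B(z,w)^{-1}(z-Q(z)w)$ is a multiple of $e$. So the derivatives $\partial_k$ and $\bar\partial_k$, $k\ge2$, of every summand of \eqref{eq:phi} vanish on $\Pi$. By \eqref{eq:der} and \eqref{eq:peirce}, the matrix $(g_{k\bar l})$ is therefore diagonal on $\Pi$, with entries
\begin{equation}\label{eq:gk}
g_1=\frac1P\Big(\frac{tF'}{F}\Big)',\qquad g_k=\frac{F_{P+j_k,\,A+a_k}}{F}\quad(k\ge2).
\end{equation}

Suppose the conclusion fails. By Lemma \ref{lem:zeros} below,
\[
F=c\,t^r(1-t^m)^{-P}\prod_{i=1}^Z(t^m+\lambda_i)
\]
with $Z\ge1$ and distinct $\lambda_i>0$. Writing $u=t^m$, we get
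\[
g_1=\frac{m^2t^{m-1}}{P}\bigg(\sum_{i=1}^Z\frac{\lambda_i}{(u+\lambda_i)^2}+\frac{P}{(1-u)^2}\bigg).
\]
As a function of $u$, the bracket has $2Z+2$ poles and a zero of order exactly two at infinity. It has therefore $2Z$ zeros in $\C$. None is real, because every term is positive for real $u$. Hence $g_1$ has a zero $t_1$, of some order $\mu\ge1$, with $t_1^m\notin\mathbb{R}$.

By Lemma \ref{lem:zeros} again, $F$ and $g_2,\dots,g_n$ are finite and nonzero at $t_1$. In particular, $\phi_\Gamma$ is holomorphic and nonzero near the point $(e,\bar t_1e)$, so all $g_{k\bar l}$ and $G$ are holomorphic in a full neighborhood of that point.

Now set $x=1$ and consider the Laurent expansion at $t=t_1$ of
\[
S=-\sum_{k=1}^n\frac{\partial_k\bar\partial_k\log G}{g_k}.
\]
On $\Pi$, the function $G=g_1\cdots g_n$ vanishes to order $\mu$ at $t_1$. The term $k=1$ equals $-(tG'/G)'/(Pg_1)$, which has a pole of order exactly $\mu+2$.

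Let $k\ge2$. On $\Pi$ we have $\partial_k\log G=\sum_l g_l^{-1}\partial_kg_{l\bar l}$. The summand $l=1$ is zero, since $\partial_kg_{1\bar1}=\partial_1g_{k\bar1}$ and $g_{k\bar1}$ vanishes identically on $\Pi$. So $\partial_k\log G$ is regular at $t_1$, and likewise $\bar\partial_k\log G$. It follows that
\[
\partial_k\bar\partial_k\log G=\frac{\partial_k\bar\partial_kG}{G}-\partial_k\log G\cdot\bar\partial_k\log G
\]
has a pole of order at most $\mu$.

Thus $S$ has a pole of order $\mu+2$ at $t_1$, and $X^1=g_1^{-1}\bar\partial_1S$ has a pole there as well. But \eqref{eq:ext} says that $X^1$ does not depend on $y$. This contradiction proves the proposition.
\end{proof}

Real-rootedness statements like the next one are familiar from the Veronese construction for power series (see \cite{Jo}). We include a proof.

\begin{lemma}\label{lem:zeros}
Let $r,r'\in\{0,\dots,m-1\}$ be the residues of $-a$ and $a-s$ modulo $m$, and let $Z=Z(s,a)=((m-1)s-r-r')/m$. Then
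\[
F_{s,a}(t)=c\,t^r(1-t^m)^{-s}\prod_{i=1}^Z(t^m+\lambda_i),
\]
where $c\neq0$ and the $\lambda_i$ are distinct positive numbers. If $s\ge2$ and $Z=0$, then $s=2$ and $a\equiv1\pmod m$.
\end{lemma}

\begin{proof}
Expanding at $0$ gives $F_{s,a}=m\sum_{j\equiv-a}\binom{s+j-1}{j}t^j$. So $F_{s,a}=t^r\Phi(t^m)$ for a real rational function $\Phi$ with $\Phi(0)\ne0$. Expanding in $1/t$ shows that $F_{s,a}$ vanishes to order $s+r'$ at infinity. It has $m$ poles, each of order $s$, and hence $mZ$ zeros in $\C\setminus\{0\}$. It is enough to show that
\[
f_{s,a}(\tau)=\tau^r\Phi(-\tau^m)
\]
has at least $Z$ distinct positive zeros.

We use induction on $s$. For $s=1$ we have $Z=0$. The identity $F_{s,a}'=sF_{s+1,a+1}$ gives $f_{s,a}'=\pm sf_{s+1,a+1}$. The real function $f_{s,a}$ is smooth on $[0,\infty)$, tends to $0$ at infinity, and vanishes at $0$ if $r\ge1$. By Rolle's theorem, $f_{s+1,a+1}$ has at least $Z+1$ distinct positive zeros if $r\ge1$, and at least $Z$ if $r=0$. In both cases this number is $Z(s+1,a+1)$.

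Finally, $mZ\ge(m-1)(s-2)$, with equality only if $r=r'=m-1$. This gives the last assertion.
\end{proof}

\section{Burnside's Theorem and Reduction to Cyclic Groups}\label{sec:red}
A finite unitary group is \emph{fixed point free} if no element other than the identity has eigenvalue $1$. We need only the first step in the classification of these groups.

\begin{theorem*}[Burnside; see {\cite[Section 5.3]{Wo}}]
In a finite fixed point free group, the Sylow subgroups of odd order are cyclic, and so is every subgroup whose order is a product of two primes.
\end{theorem*}

\begin{proposition}\label{prop:cyclic}
Every nontrivial extremal group contains a nontrivial cyclic extremal subgroup which is fixed point free on the orthogonal complement of its fixed vectors.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a nontrivial extremal subgroup of least order, and let $V'\ne0$ be the orthogonal complement of the space $V^\Gamma$ of fixed vectors. Suppose that some $\gamma\ne id$ fixes a vector $v$. The stabilizer of $v$ is nontrivial, and it is extremal by Lemma \ref{lem:descent}(a) below. So it is all of $\Gamma$. Thus $\Gamma$ is fixed point free on $V'$.

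By Lemma \ref{lem:center}, $\Gamma$ has a central element $\gamma_0\ne id$. Let $E\subset V'$ be an eigenspace of $\gamma_0$. It is $\Gamma$-invariant, and it is closed under the triple product because the eigenvalue has modulus one. Choose a tripotent $e\in E$ with $E\cap V_2(e)=\C e$.

The element $\gamma_0$ commutes with $L(e,e)$. By Lemma \ref{lem:descent}(b) and minimality, all of $\Gamma$ commutes with $L(e,e)$. Hence $\Gamma$ preserves $E\cap V_2(e)=\C e$. It acts faithfully on this line, since $e\in V'$. Therefore $\Gamma$ is cyclic.
\end{proof}

Part (a) of the next lemma is an instance of the classical boundary scaling method. Part (b) moves the two variables in opposite directions, which is possible only after complexification.

\begin{lemma}\label{lem:descent}
If $\Gamma$ is extremal, then so are:
\begin{enumerate}[(a)]
\item the stabilizer in $\Gamma$ of any vector $v\in V$;
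\item the centralizer in $\Gamma$ of $L(e,e)$, for any tripotent $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the subgroup in question. We know that $\phi_{\Gamma'}$ has $G\not\equiv0$, so it suffices to obtain it as a limit of extremal functions.

(a) Let $\tau_s$ be the transvections along the geodesic through $0$ with velocity $v$. Put $\gamma_s=\tau_{-s}\gamma\tau_s$, and write $J$ for Jacobian determinants. The function
\[
\phi_\Gamma(\tau_sz,\tau_sw)J_{\tau_s}(z)\overline{J_{\tau_s}(w)}=\sum_{\gamma\in\Gamma}J_{\gamma_s}(z)K(\gamma_sz,w)
\]
is extremal. If $\gamma v=v$, then $\gamma_s=\gamma$. If $\gamma v\ne v$, then $\tau_s(0)$ and $\gamma\tau_s(0)$ run along different geodesic rays from $0$. As $D$ has nonpositive curvature, their distance tends to infinity with $s$. So $\gamma_s(z)\to\partial D$, and
\[
|J_{\gamma_s}(z)|^2=K(z,z)/K(\gamma_sz,\gamma_sz)\to0
\]
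locally uniformly. The factor $K(\gamma_sz,w)$ stays bounded. The sum therefore converges to $\phi_{\Gamma'}$.

(b) Let $a_s=\exp(sL(e,e))$. Since $(L(e,e),-L(e,e))$ is a derivation of the Jordan pair of $D$, we have $B(a_sz,a_{-s}w)=a_sB(z,w)a_{-s}$. Hence the extremal function $\phi_\Gamma(a_sz,a_{-s}w)$ equals
\[
\sum_{\gamma\in\Gamma}\frac{\det\gamma}{\det B(a_{-s}\gamma a_sz,w)}.
\]
The terms with $\gamma\in\Gamma'$ do not depend on $s$. Let $\gamma\notin\Gamma'$. The denominator is a Laurent polynomial in $\exp s$ whose coefficients are polynomials in $(z,\bar w)$. Its part of bidegree $(1,1)$ is
\[
-\langle a_{-s}\gamma a_sz,w\rangle=-\sum_{j,j'}\exp\big((j-j')s\big)\langle\pi_{j'}\gamma\pi_jz,w\rangle,
\]
where $\pi_j$ is the projection onto $V_j(e)$. A block triangular unitary matrix is block diagonal, so $\pi_{j'}\gamma\pi_j\ne0$ for some $j>j'$. The denominator thus has positive degree in $\exp s$. Away from the zeros of its leading coefficient, the term tends to $0$ locally uniformly as $s\to+\infty$. So the sum converges to $\phi_{\Gamma'}$ on a dense open set.
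\end{proof}

The following consequence of Burnside's theorem is classical.

\begin{lemma}\label{lem:center}
A nontrivial finite fixed point free group $\Gamma$ has nontrivial center.
\end{lemma}

\begin{proof}
If $|\Gamma|$ is even, an element of order two equals $-id$ and is central. Suppose $|\Gamma|$ is odd, with least prime divisor $\ell$. Let $R$ be a Sylow $\ell$-subgroup and $C\subset R$ its subgroup of order $\ell$. Since $R$ is cyclic, Burnside's transfer theorem gives $\Gamma=N\rtimes R$.

For each prime $q$ dividing $|N|$, the number of Sylow $q$-subgroups of $N$ is prime to $\ell$, so $C$ normalizes one of them, say $N_q$. Groups of order $\ell q$ in $\Gamma$ are cyclic, so $C$ centralizes the subgroup of order $q$ in $N_q$. An automorphism of a cyclic $q$-group that fixes this subgroup has order a power of $q$. Hence $C$ centralizes $N_q$. The groups $R$ and $N_q$ generate $\Gamma$, so $C$ is central.
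\end{proof}

\section{The quotients $D/\Gamma$}\label{sec:quot}
\begin{proposition}\label{prop:rot}
Every nontrivial extremal group contains a nontrivial disc rotation.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cyclic}, we may assume that $\Gamma=\langle\gamma\rangle$ is cyclic and fixed point free on $V'=(V^\Gamma)^\perp$. Every eigenspace $E\subset V'$ of $\gamma$ contains a tripotent, and Proposition \ref{prop:line} applies to each tripotent in $E$. So the eigenvalue on $E$ is $\det\gamma$. There is thus only one such eigenspace, and $E=V'$.

Moreover, every tripotent $e\in V'$ has $\langle e,e\rangle=2$. Fix one. Then $\C e$ spans a disc factor, and $V'=\C e\oplus(V'\cap V_0(e))$. If the second summand were nonzero, it would contain a tripotent $e'$. Then $e+e'\in V'$ would be a tripotent with $\langle e+e',e+e'\rangle=4$, which is impossible. Hence $V'=\C e$, and $\gamma$ is a disc rotation.
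\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $D=\Delta^q\times D'$, where $D'$ has no disc factor. The disc rotations in $\Gamma$ generate a normal subgroup $\Gamma_0$, which is a product of cyclic groups of orders $m_1,\dots,m_q$ acting on the disc coordinates. The map
\[
(z_1,\dots,z_q,z')\mapsto(z_1^{m_1},\dots,z_q^{m_q},z')
\]
identifies $D/\Gamma_0$ with $D$. If $\Gamma=\Gamma_0$, the Bergman metric of $D/\Gamma$ is therefore K\"ahler-Einstein.

Conversely, suppose $\Gamma$ is extremal. The group $\Gamma/\Gamma_0$ acts linearly on $D/\Gamma_0\cong D$ with the same quotient, so it is extremal too. Suppose $\gamma\in\Gamma$ induces a disc rotation of the $i$-th coordinate. Then $\gamma$ fixes $z'$, and it multiplies $z_j$ by an $m_j$-th root of unity for every $j\ne i$. After multiplication by an element of $\Gamma_0$ it becomes a disc rotation, so $\gamma\in\Gamma_0$. Thus $\Gamma/\Gamma_0$ contains no nontrivial disc rotation, and Proposition \ref{prop:rot} gives $\Gamma=\Gamma_0$.
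\end{proof}

\section{Proper holomorphic maps}\label{sec:proper}
Theorem \ref{thm:1} follows from Theorem \ref{thm:2} and the next proposition. The proposition is due to Rudin \cite{Ru} for the ball and to Meschiari \cite{Me} for irreducible domains of classical type. We prove it for all $D$, again by comparing poles.

Let $f:D\to\Omega$ be proper of degree $d$, and put $Y=f^{-1}(f(\{J_f=0\}))$. A \emph{branch} is a germ of a local biholomorphism $h$ of $D$ with $f\circ h=f$. Compositions and inverses of branches are branches. There are exactly $d$ branches at each point of $D\setminus Y$, and they continue along all paths in $D\setminus Y$.

\begin{proposition}\label{prop:galois}
If there is a proper holomorphic map $D\to\Omega$, then $\Omega$ is biholomorphic to $D/\Gamma$ for a finite group $\Gamma\subset\Aut(D)$.
\end{proposition}

\begin{proof}
Choose the map $f$ to have least degree. We first claim that no branch other than the identity changes only a single disc coordinate.

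Suppose there is one, and write $z=(x,\zeta)$ with $x\in\Delta$ that coordinate. By Lemma \ref{lem:split} below, the branch has the form $(a(x),\zeta)$. Declare $x\sim x'$ if $f(x,\cdot)\equiv f(x',\cdot)$. This is an analytic equivalence relation whose projections to $\Delta$ are proper and finite. Outside a discrete union of classes, the class of $x$ consists of $d_1\ge2$ distinct points $a_1(x),\dots,a_{d_1}(x)$, with each $a_\nu$ locally biholomorphic. We may assume that $0$ lies outside this discrete set.

The product $\beta=a_1\cdots a_{d_1}$ extends holomorphically to $\Delta$, and $|\beta(x)|\to1$ as $|x|\to1$. Its zeros are simple and form the class of $0$. So $\beta$ is a Blaschke product of degree $d_1$, and its general fibers are the classes. Then $f$ factors through $\beta\times id:D\to D$, giving a proper map $D\to\Omega$ of smaller degree. This proves the claim.

Now let $h$ be a branch at a point of $D\setminus Y$. By Lemma \ref{lem:split}, each of its components in the irreducible factors depends on a single factor. Different components depend on different factors, because $h$ is locally invertible. The components in factors of dimension at least two are rational.

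Let $a(x)$ be a component in a disc factor. Continue $h$ along a loop in $D\setminus Y$ on which only $x$ varies. The other components do not change. If $h^*$ is the resulting branch, then $h^*\circ h^{-1}$ changes only one disc coordinate, so $h^*=h$ by the claim. Thus $a$ is single valued off a discrete subset of $\Delta$, and being bounded it extends to $\Delta$.

It follows that $h$ is single valued on $D\setminus Y$. It is bounded and $f$ is proper, so it extends to a holomorphic map $D\to D$ with $f\circ h=f$. The $d$ maps obtained in this way are closed under composition. Their images have interior points, so right cancellation holds, and they form a group $\Gamma\subset\Aut(D)$. This group is transitive on the general fiber of $f$. The induced map $D/\Gamma\to\Omega$ is finite of degree one, hence biholomorphic.
\end{proof}

Let $D_i$ be the irreducible factors of $D$. From now on $z_i$ denotes the whole block of coordinates of $D_i$, and $h^i$ the corresponding component of a map $h$. Recall from \cite{Lo,FK} that
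\[
\det B(z,w)=\prod_iN_i(z_i,w_i)^{p_i}.
\]
Here the generic norm $N_i$ is a Hermitian symmetric polynomial of degree $r_i$ in $z_i$ and in $\bar w_i$, where $r_i$ is the rank of $D_i$, and $p_i\ge r_i+1$. The polynomial $N_i(a,\cdot)$ has constant term $1$, and its linear term is a fixed nonzero multiple of $\langle a,\cdot\rangle$. For general $a$ it has degree $r_i$ and is irreducible, its zero set being the affine part of a Schubert divisor in the compact dual.

\begin{lemma}\label{lem:split}
Let $h$ be a branch. Each component $h^i$ depends on only one block $z_j$, and $\dim D_j=\dim D_i$. If $\dim D_i\ge2$, then $h^i$ is rational.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_d$ be the branches on a small ball $U\subset D\setminus Y$, with Jacobians $J_l$. We may assume $h$ is one of them. By Bell's transformation formula \cite{Bel}, the pullback $\phi$ of the Bergman kernel of $\Omega$ satisfies
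\begin{equation}\label{eq:bell}
\phi(z,w)=\sum_lJ_l(z)K(h_l(z),w)=\sum_l\overline{J_l(w)}K(z,h_l(w))
\end{equation}
on $U\times U$. So $\phi$ is rational in $z$ and in $\bar w$ separately, and therefore jointly \cite[Chapter IX]{BM}.

The functions $K(\cdot,b)$, $b\in V$, are linearly independent. For $b\in D$ this follows from the reproducing property, and in general from $K(\varepsilon z,b)=K(z,\varepsilon b)$ for small $\varepsilon>0$. Hence the second sum in \eqref{eq:bell} determines the points $h_l(w)$ and the numbers $J_l(w)$ up to order. Their graph lies in a constructible set with finite fibers over $w$, so they are algebraic functions. After analytic continuation, the second sum thus represents $\phi$ for all $z$ and for $w$ near any point outside a proper algebraic subset of $V$.

Put $a=h^i$ and let
\[
W=\{(z,w)\in U\times V: N_i(a(z),w_i)=0\}.
\]
Collect the terms with $h_l^i=a$ in the first sum. Near a general point of $W$ we obtain
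\begin{equation}\label{eq:pole1}
\phi=A\cdot N_i(a(z),w_i)^{-p_i}+\text{holomorphic},
\end{equation}
where $A$ does not depend on $w_i$. By linear independence for the product of the other factors, $A$ is nonzero at a general point of $W$.

Since $a$ is a submersion, the projection of $W$ to the $w$-space is open at a general point. So the second sum is also available near such a point. The same reasoning applied to it gives an index $j$ and a continued component $b=h_l^j$ with
\begin{equation}\label{eq:pole2}
\phi=A'\cdot N_j(z_j,b(w))^{-p_j}+\text{holomorphic},
\end{equation}
where $A'\ne0$ does not depend on $z_j$. Comparing \eqref{eq:pole1} with \eqref{eq:pole2}, we find that $p_i=p_j=:p$ and that $W$ is locally given by $N_j(z_j,b(w))=0$.

An open piece of the zero set of $N_i(a(z),\cdot)$ is therefore determined by $z_j$. By irreducibility this piece determines $a(z)$, so $a$ depends only on $z_j$. In the same way $b$ depends only on $w_i$. Both maps are submersions at general points, so $\dim D_i=\dim D_j$.

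Suppose this dimension is at least two. Freeze all variables except $z_j$ and $w_i$, and set
\[
Q_1=A(z_j)^{-1/p}N_i(a(z_j),w_i),\qquad Q_2=A'(w_i)^{-1/p}N_j(z_j,b(w_i)).
\]
The difference $Q_1^{-p}-Q_2^{-p}$ is holomorphic. For a suitable choice of the roots, $Q_1-Q_2$ therefore vanishes to order $p+1$ along $W$. Now $Q_2$ is a polynomial in $z_j$ of degree at most $r_j<p$. So all $z_j$-derivatives of $Q_1$ of order $p$ vanish on $W$.

Regard $\alpha(z_j)=Q_1(z_j,\cdot)$ as a holomorphic map into the polynomials of degree at most $r_i$. For a multi-index $I$ with $|I|=p$, the polynomial $\partial^I\alpha$ vanishes on an open piece of the zero set of $\alpha$. At a general point $\alpha$ is irreducible of degree $r_i$. Hence $\partial^I\alpha=c_I\alpha$ for a scalar function $c_I$.

Choose $\mu$ with $I_\mu>0$, and choose $\nu\ne\mu$. Let $I'$ be obtained from $I$ by moving one derivative from position $\mu$ to position $\nu$. Then $\partial_\nu(c_I\alpha)=\partial_\mu(c_{I'}\alpha)$. The constant and linear terms show that $\alpha$, $\partial_\mu\alpha$ and $\partial_\nu\alpha$ are linearly independent, because $a$ is locally biholomorphic. It follows that $c_I=0$.

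So $\alpha$ is a polynomial in $z_j$. The map $a$ is recovered by dividing the linear term of $\alpha$ by its constant term, and is therefore rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Assume (iii). By Proposition \ref{prop:galois}, $\Omega$ is biholomorphic to $D/\Gamma$ for a finite group $\Gamma$. Theorem \ref{thm:2} then shows that $\Omega$ is biholomorphic to $D$.
\end{proof}

\end{document}
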